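\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Risk}{\mathcal{M}_n}
\newcommand{\Ball}{\mathbb{B}_{\HH}(R)}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\opn}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\sbar}{\bar{\sigma}}
\newcommand{\slow}{\underline{\sigma}}
\newcommand{\smin}{\underline{s}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\tauhat}{\widehat{\tau}}
\newcommand{\sighat}{\widehat{\sigma}}
\newcommand{\Sighat}{\widehat{\Sigma}}
\newcommand{\Lhat}{\widehat{L}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\begin{center}
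{\bf\Large Kernel-based off-policy estimation without matrix concentration:\\[3pt]
An elementary proof of instance optimality}

\vspace*{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mou, Ding, Wainwright and Bartlett showed that under-smoothed kernel ridge
regression estimates a linear functional at the instance-optimal rate, even
when the observational data satisfy no overlap condition. Their proof uses an
operator Bernstein inequality and the inequalities of Talagrand and Adamczak.
We give a short proof of the same theorem whose only concentration tool is the
scalar Chernoff method. After one linearization step, the empirical covariance
appears only in a remainder, where a one-sided bound that loses a logarithm is
enough. We obtain such a bound by multiplying random contractions. We also
prove the matching lower bound directly, and derive the heteroskedastic upper
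bound from the same lemma as the homoskedastic one. The heteroskedastic bound
needs a correction to its stated sample size condition, as we show by example.
\end{abstract}

\section{Introduction}

Average treatment effects and values of bandit policies are linear functionals
of a regression function. They often have to be estimated from data collected
under a policy that rarely, or never, takes the actions of interest. The
semi-parametric efficiency bound may then be infinite, and the attainable
accuracy depends on how far the regression model allows one to extrapolate.

Mou, Ding, Wainwright and Bartlett~\cite{MDWB} determined this accuracy, up to
a universal constant, when the model is a ball in a reproducing kernel Hilbert
space (RKHS). Their Theorem~1 is a local minimax lower bound. Their Theorem~2
shows that a plug-in estimator based on kernel ridge regression attains it
under homoskedastic noise, and their Theorem~3 extends this to unknown noise
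levels by re-weighting. Theorem~2 is the central result and our main subject.
We treat all three, and keep their numbering.

The proof in~\cite{MDWB} bounds the error conditionally on the design, in
terms of the inverse empirical covariance operator. This operator enters the
leading term, so it has to be compared with its population version to within a
constant factor. That comparison uses Minsker's operator Bernstein
inequality~\cite{Min17}, and other steps use the inequalities of
Adamczak~\cite{Ada08} and Talagrand~\cite{Tal96}. We show that the comparison
and all three inequalities can be avoided.

\subsection{An illustrative calculation}

The idea is already visible for least squares with unit-variance noise
$\varepsilon_i$ and covariates $k_i$ satisfying $\E[k_ik_i^\top]=I$ and
$\|k_i\|^2\le d$. Let $M$ be the sample covariance. The error in a unit
direction $g$ equals $\frac1n\sum_i\varepsilon_i\ip{M^{-1}g}{k_i}$. Write
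\[
M^{-1}g=g+M^{-1}(g-Mg).
\]
The first term gives an i.i.d.\ average with variance $1/n$. The second gives
an average with conditional variance at most $\opn{M^{-1}}\|g-Mg\|^2/n$. Now
$g-Mg$ is just a mean of independent vectors, with $\E\|g-Mg\|^2\le d/n$.
Hence, once $n\gtrsim d\log n$, the crude estimate
$\opn{M^{-1}}\lesssim\log n$ suffices for an error bound that is sharp up to a
constant.

\subsection{Our contributions}

\begin{itemize}
\item We prove Theorem~2 of~\cite{MDWB} by the calculation above. The crude
estimate on $M^{-1}$ comes from expanding a square and applying Markov's
inequality (Lemma~\ref{LemCover}). The proof also saves a factor of $\log n$
in the sample size requirement.
\item Our key lemma allows a weight function. The heteroskedastic theorem
therefore needs no second analysis of ridge regression. That theorem is false
under the sample size condition printed in~\cite{MDWB}; we prove it under a
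condition implied by the one that the original proof uses.
\item We prove the lower bound by two explicit perturbations. In~\cite{MDWB},
one of its two terms is imported from the earlier paper~\cite{MWB22}.
\end{itemize}

\paragraph{Notation:} The letter $c$ stands for a sufficiently large universal
constant, which may differ between statements, and $x\lesssim y$ means
$x\le cy$. On a Hilbert space, $k\otimes k$ is the operator
$f\mapsto\ip{k}{f}k$, and $\preceq$ is the positive semi-definite order. A
norm applied to a linear functional means the dual norm.

\subsection{Related work}

We know of no proof of these theorems other than the original one. The
following lines of work are the closest to our argument.

\paragraph{Linear functionals of regression estimates:}
Moduli of continuity govern fixed-design functional estimation~\cite{Don94}.
For random designs, Hirshberg et al.~\cite{HMZ19} analyze the kernel plug-in
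estimator when the importance ratio is square-integrable. Tuo and
Zou~\cite{TZ24} treat Sobolev spaces, assuming that empirical and population
norms are comparable. Our linearization is a standard one for series
estimators. In particular, Belloni et al.~\cite{BCCK15} also bound its
remainder conditionally on the design, but they do so through the operator norm
of $M-I$ and matrix concentration. The penalized inner product of
Section~\ref{SecNorm} is familiar from the spline literature~\cite{SC13}.

\paragraph{Ridge regression without matrix concentration:}
Mourtada and Rosasco~\cite{MR22} use exchangeability to give an elementary
bound on the expected prediction risk. At regularization level $\rho$, their
method pays a factor $1+\kappa^2/(n\rho)$. In our setting this factor is
$1+\kappa^2R^2/\sbar^2$, whereas Theorem~\ref{ThmHomo} requires a universal
constant and exponential tails.

\paragraph{Products of contractions:}
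Lemma~\ref{LemCover} combines three known devices. The first is the
mean-square decay of randomized Kaczmarz iterations~\cite{SV09}. The second is
an energy inequality of the kind used for the least-mean-squares
filter~\cite{HSK96}; for projections it is Sen's non-commutative union
bound~\cite{Sen12}. Anshu et al.~\cite{AAV16} use an inequality of this type,
as we do, to infer a spectral gap for a sum from the contraction of a product.
The third is the majority vote over blocks familiar from median-of-means
estimation.

\section{Problem set-up and preview}

Section~\ref{SecSetup} recalls the model of~\cite{MDWB}.
Section~\ref{SecNorm} expresses its main quantities through one family of
norms.

\subsection{Problem set-up}
\label{SecSetup}

The data are i.i.d.\ copies of $(X,A,Y)$, with state $X\sim\xi^*$ and action
$A\mid X\sim\pi(\cdot\mid X)$. Put $Z=(X,A)$, and define
\[
\mu^*(z)=\E[Y\mid Z=z],\qquad W=Y-\mu^*(Z),\qquad
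\sigma^2(z)=\E[W^2\mid Z=z]\le\sbar^2 .
\]
We are given signed measures $\omega(\cdot\mid x)$ on the actions, each of
total variation at most one. For a state $x$ and a state distribution $\nu$,
let
\[
L_x(f)=\int f(x,a)\,d\omega(a\mid x),\qquad L_\nu(f)=\int L_x(f)\,d\nu(x),
\]
so that $|L_x(f)|\le\|f\|_\infty$. The targets are $\tau^*=L_{\xi^*}(\mu^*)$
and, for a fixed state $x_0$, the one-point value $L_{x_0}(\mu^*)$. Over a
function class $\F$, their difficulty is measured by
\begin{equation}
\label{EqModulus}
V_{\xi^*}^2=\var\big(L_X(\mu^*)\big),\qquad
V_{\sigma,n}(\nu;\F)=\sqrt n\,\sup\Big\{L_\nu(f): f\in\F,\
\E\Big[\frac{f^2(Z)}{\sigma^2(Z)}\Big]\le\frac1{4n}\Big\}.
\end{equation}

For the upper bounds, $\HH$ is an RKHS with Mercer expansion
$\K(z,z')=\sum_j\lambda_j\phi_j(z)\phi_j(z')$, where $\lambda_j>0$ and the
$\phi_j$ are orthonormal under the law of $Z$. We write $\Ball$ for its ball
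of radius $R$, and assume that
\begin{equation}
\label{EqAssume}
\mu^*\in\Ball,\qquad \sup_z\K(z,z)\le\kappa^2,\qquad
\E[e^{\lambda W}\mid Z]\le e^{\lambda^2\gamma^2/2}
\quad\text{for all }\lambda\in\mathbb{R}.
\end{equation}
The regularization level, effective dimension and homoskedastic variance
functional are
\[
\rho_n=\frac{\sbar^2}{R^2n},\qquad
D=\sup_z\sum_j\frac{\lambda_j\phi_j^2(z)}{\lambda_j+\rho_n}
\le\frac{\kappa^2}{\rho_n},\qquad
\bar V_n^2=\sbar^2\sum_j\frac{\lambda_jL_{\xi^*}(\phi_j)^2}{\lambda_j+\rho_n}.
\]
In the upper bounds we take $n\ge2$, failure probability $\delta\le1/2$, and
$\sbar\le\gamma$. The statements in~\cite{MDWB} leave these conventions
implicit, but their proofs rely on them (see also
Appendix~\ref{AppExamples}). The last one is automatic when
$\sbar=\sup_z\sigma(z)$.

\subsection{Moving to the penalized norm}
\label{SecNorm}

Let $s$ be a positive function of $z$, bounded away from zero, which we regard
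as a working noise level. It defines a weighted ridge estimator and a Hilbert
norm on $\HH$:
\begin{equation}
\label{EqRidge}
\muhat_s=\arg\min_{f\in\HH}\Big\{\frac1n\sum_{i=1}^n
\frac{(Y_i-f(Z_i))^2}{s^2(Z_i)}+\frac{\|f\|_\HH^2}{R^2n}\Big\},
\qquad
\|f\|_s^2=\E\Big[\frac{f^2(Z)}{s^2(Z)}\Big]+\frac{\|f\|_\HH^2}{R^2n}.
\end{equation}
This norm is equivalent to $\|\cdot\|_\HH$, because
$\|f\|_\infty\le\kappa\|f\|_\HH$.

The choice $s\equiv\sbar$ gives ordinary kernel ridge regression with
parameter $\rho_n$. For $f=\sum_j\theta_j\phi_j$ we have
$\|f\|_{\sbar}^2=\sbar^{-2}\sum_j\theta_j^2(\lambda_j+\rho_n)/\lambda_j$, so
the Cauchy--Schwarz inequality gives
\begin{equation}
\label{EqDictionary}
\|f\|_\infty\le\sbar\sqrt D\,\|f\|_{\sbar}
\qquad\text{and}\qquad \|L_{\xi^*}\|_{\sbar}=\bar V_n .
\end{equation}
Next take $s=\sigma$. If $\|f\|_\sigma\le1$, then $f/(2\sqrt n)$ is feasible
in~\eqref{EqModulus} with $\F=\Ball$. Therefore
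\begin{equation}
\label{EqDual}
\|L_\nu\|_\sigma\le2V_{\sigma,n}(\nu;\Ball).
\end{equation}
Our task is thus to show that $L(\muhat_s-\mu^*)$ is of order
$\|L\|_s/\sqrt n$ for each fixed functional $L$. The eigenfunctions play no
further role in the proofs.

\section{Main results and their consequences}

\subsection{Non-asymptotic lower bounds}

Let $\F$ be convex and symmetric, and hold $\pi$, $\sigma$ and $\omega$ fixed.
Let $\Risk$ be the minimax mean-squared error for estimating $L_\xi(\mu)$ from
$n$ observations, over the pairs $(\mu,\xi)$ with
\begin{equation}
\label{EqNbhd}
\mu\in\F,\qquad \E[(\mu-\mu^*)^2(Z)]\le\sbar^2/n,\qquad
\chi^2(\xi\,\|\,\xi^*)\le1/n .
\end{equation}
Define $\Risk(x_0)$ likewise for $L_{x_0}(\mu)$, with $\xi=\xi^*$. As
in~\cite{MDWB}, the model includes Gaussian noise of variance $\sigma^2(z)$.

\begin{theorem}[{\cite[Theorem 1]{MDWB}}]
\label{ThmLower}
Let $\mu^*\in\frac12\F$.
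\begin{enumerate}
\item[(a)] If $\E[(L_X(\mu^*)-\tau^*)^4]^{1/2}\le c_{2\to4}V_{\xi^*}^2$ and
$n\ge16c_{2\to4}^2$, then
\[
\Risk\ge\frac{V_{\xi^*}^2+V_{\sigma,n}^2(\xi^*;\F)}{320\,n}.
\]
\item[(b)] For every $n$, we have
$\Risk(x_0)\ge V_{\sigma,n}^2(\delta_{x_0};\F)/(64n)$.
\end{enumerate}
\end{theorem}
\noindent This is proved in Section~\ref{SecProofLower}.

\subsection{Upper bounds for kernel classes}

\subsubsection{Homoskedastic case}

The two-stage estimator uses two independent folds of size $n$. It computes
$\muhat_{\sbar}$ on the first fold, forms
$\Lhat=\frac1n\sum_{i=1}^nL_{X_i}$ on the second, and returns
$\tauhat_n=\Lhat(\muhat_{\sbar})$.

\begin{theorem}[{\cite[Theorem 2]{MDWB}}]
\label{ThmHomo}
Suppose that~\eqref{EqAssume} holds and that
\begin{equation}
\label{EqSample}
n\ge c\,\frac{\gamma^2}{\sbar^2}\,D\,
\log\Big(\frac{nR\kappa}{\sbar\delta}\Big)\log^2n .
\end{equation}
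Then, with probability at least $1-\delta$,
\[
|\tauhat_n-\tau^*|\le c\,\big\{V_{\xi^*}+\bar V_n\big\}
\sqrt{\frac{\log(1/\delta)}n}+\mathcal{H}_n(\delta),\qquad
\mathcal{H}_n(\delta)=c\,\frac{\log(1/\delta)}n
\big\{\kappa R+\gamma\sqrt D\log n\big\}.
\]
\end{theorem}
\noindent This is proved in Section~\ref{SecProofHomo}.

\medskip

When $\sigma\equiv\sbar$, relations~\eqref{EqDictionary} and~\eqref{EqDual}
show that the leading term matches Theorem~\ref{ThmLower}(a). Our proof also
gives the conclusion whenever $n\ge c(\gamma/\sbar)^2D\log(1/\delta)\log n$,
and in that case $\gamma\sqrt D\log n$ can be replaced by $\sbar\sqrt D$; see
inequality~\eqref{EqPlugin}.

\subsubsection{Extension to heteroskedasticity}

The four-stage estimator uses four independent folds of size $n$, one for each
stage, and a variance estimator $\mathcal{A}$.
\begin{enumerate}
\item[I.] Compute the pilot estimate $\widetilde\mu=\muhat_{\sbar}$.
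\item[II.] Apply $\mathcal{A}$ to the pairs
$\big(Z_i,(Y_i-\widetilde\mu(Z_i))^2\big)$, and call the output $\sighat^2$.
\item[III.] Compute $\muhat_{\sighat}$ as in~\eqref{EqRidge}. (It may be
defined arbitrarily if some $\sighat^2(Z_i)\le0$.)
\item[IV.] Form $\Lhat$, and return $\tauhat_n=\Lhat(\muhat_{\sighat})$.
\end{enumerate}
The requirement on $\mathcal{A}$ uses the Orlicz norm
$\|S\|_{\psi_1}=\inf\{u>0:\E e^{|S|/u}\le2\}$.

\begin{definition}[{\cite[Definition 1]{MDWB}}]
\label{DefRobust}
We call $\mathcal{A}$ pointwise-robust, with tolerance
$\eta=\eta(\epsilon,\delta)$ and threshold $n_0=n_0(\epsilon,\delta)$, if it
has the following property. Given $n\ge n_0$ i.i.d.\ pairs $(Z_i,S_i)$ with
\[
\big|\E[S_i\mid Z_i]-\sigma^2(Z_i)\big|\le\eta
\qquad\text{and}\qquad \|S_i\mid Z_i\|_{\psi_1}\le4(\gamma^2+\eta),
\]
its output at any fixed $z$ is within $\epsilon$ of $\sigma^2(z)$ with
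probability at least $1-\delta$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{MDWB}}, corrected]
\label{ThmHetero}
Suppose that~\eqref{EqAssume} holds, that $\sigma(z)\ge\slow>0$ for all $z$,
and that $\mathcal{A}$ is pointwise-robust. With $\eta$ and $n_0$ evaluated at
$(\slow^2/2,\delta/(2n))$, assume that
\begin{subequations}
\begin{gather}
\label{EqSampleA}
n\ge c\,\frac{\gamma^2\sbar^2}{\slow^4}\,D\log(n/\delta)\log n,\\
\label{EqSampleB}
n\ge n_0\qquad\text{and}\qquad n\eta\ge c\,\sbar^2D\log(n/\delta).
\end{gather}
\end{subequations}
Then each of the following bounds holds with probability at least $1-\delta$:
\begin{align*}
|\tauhat_n-\tau^*|&\le c\,\big\{V_{\xi^*}+V_{\sigma,n}(\xi^*;\Ball)\big\}
\sqrt{\frac{\log(1/\delta)}n}+\mathcal{H}_n(\delta),\\
|L_{x_0}(\muhat_{\sighat}-\mu^*)|&\le c\,V_{\sigma,n}(\delta_{x_0};\Ball)
\sqrt{\frac{\log(1/\delta)}n}.
\end{align*}
\end{theorem}
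\noindent This is proved in Section~\ref{SecProofHetero}.

\paragraph{Comparison with the printed statement:}
The conclusions are those of~\cite{MDWB}. In place of~\eqref{EqSampleA}, that
paper asks for
\begin{equation}
\label{EqPrinted}
n\ge c\,\frac{\gamma^2}{\slow^2}\,D
\log\Big(\frac{nR\kappa}{\slow\delta}\Big)\log^2n ,
\end{equation}
which lacks a factor $\sbar^2/\slow^2$. Appendix~\ref{AppExamples} shows
that~\eqref{EqPrinted} is not sufficient. The last step in the proof of
Lemma~5 of~\cite{MDWB} in fact uses
$n\ge(\gamma/\slow)^4D\log(1/\delta)\log^2n$, which
implies~\eqref{EqSampleA} up to the constant. Similarly, the original proof
uses~\eqref{EqSampleB} with the larger quantity $\gamma^2$ in place of
$\sbar^2$; its printed form drops a constant and the squares on $\slow$ and
$\gamma$.

\section{Proofs}

The three theorems are proved in order. The proof of Theorem~\ref{ThmHomo}
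does not depend on Section~\ref{SecProofLower}.

\subsection{Proof of Theorem~\ref{ThmLower}}
\label{SecProofLower}

We use Le Cam's two-point method. Take two instances with targets
$\tau_0,\tau_1$, whose one-observation laws have Hellinger affinity
$\alpha\ge1-\frac1{2n}$. Their $n$-sample densities $p_0,p_1$ then satisfy
$\int\sqrt{p_0p_1}=\alpha^n\ge\frac12$. For any estimator $\tauhat$, the
Cauchy--Schwarz inequality gives
\[
\tfrac12|\tau_1-\tau_0|\le\int\big(|\tauhat-\tau_0|+|\tauhat-\tau_1|\big)
\sqrt{p_0p_1}\le2\max_{j}\Big(\int(\tauhat-\tau_j)^2p_j\Big)^{1/2}.
\]
The minimax risk is therefore at least $(\tau_1-\tau_0)^2/16$. We compare
$(\mu^*,\xi^*)$ with two alternatives, under Gaussian noise.

\paragraph{Perturbing the regression function:}
Let $f$ be feasible in~\eqref{EqModulus}. Then $\mu^*+f/2$
satisfies~\eqref{EqNbhd}, and
$\alpha=\E\exp\{-f^2(Z)/(32\sigma^2(Z))\}\ge1-\frac1{128n}$. For
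$\nu\in\{\xi^*,\delta_{x_0}\}$, the target moves by $L_\nu(f)/2$. Taking the
supremum over $f$ gives the lower bound $V_{\sigma,n}^2(\nu;\F)/(64n)$, and in
particular part~(b).

\paragraph{Perturbing the state distribution:}
We may assume that $V_{\xi^*}>0$. Put $G=(L_X(\mu^*)-\tau^*)/V_{\xi^*}$ and
$\theta=1/(4\sqrt n)$, and define a probability distribution $\xi$ by
\[
\frac{d\xi}{d\xi^*}=\frac{(1+\theta G)^2}{1+\theta^2}
=1+\frac{2\theta G+\theta^2(G^2-1)}{1+\theta^2}.
\]
Both $\E[(G^2-1)^2]^{1/2}$ and $|\E G^3|$ are at most
$c_{2\to4}\le1/(16\theta)$. Hence
$\chi^2(\xi\,\|\,\xi^*)\le(3\theta)^2\le1/n$, and the target moves by
$V_{\xi^*}(2\theta+\theta^2\E G^3)/(1+\theta^2)\ge\theta V_{\xi^*}$. Also
$\alpha=\E|1+\theta G|/\sqrt{1+\theta^2}\ge1-\theta^2/2$. It follows that
$\Risk\ge V_{\xi^*}^2/(256n)$. Together with the previous bound, this gives
part~(a). \qed

\subsection{Proof of Theorem~\ref{ThmHomo}}
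\label{SecProofHomo}

\subsubsection{Set-up for auxiliary results}
\label{SecAux}

A general weight costs nothing extra, so we allow one. Fix a deterministic
function $s$ and numbers $\smin\in(0,\gamma]$ and $b$ such that
\[
s\ge\smin,\qquad \sigma^2\le2s^2,\qquad
\|f\|_\infty\le b\|f\|_s\quad\text{for all }f\in\HH .
\]
Put $d=b^2/\smin^2$ and $\beta=\gamma/\smin\ge1$. For Theorem~\ref{ThmHomo} we
will take $s\equiv\smin=\sbar$ and, by~\eqref{EqDictionary}, $b=\sbar\sqrt D$.
In that case $d=D$ and $\beta=\gamma/\sbar$.

\begin{lemma}
\label{LemKey}
Let $t\ge1$, and suppose that either $d\le\frac12$ or $n\ge c\,d\,t\log n$.
For each fixed bounded linear functional $L$ on $\HH$, with probability at
least $1-7e^{-t}$,
\[
|L(\muhat_s-\mu^*)|\lesssim\|L\|_s
\Big\{\sqrt{\frac tn}+\beta\sqrt{d\log n}\;\frac tn\Big\}.
\]
\end{lemma}
\noindent Section~\ref{SecProofKey} contains the proof. We also need two
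standard forms of Bernstein's inequality, which are derived in
Appendix~\ref{AppBernstein} for completeness.

\begin{lemma}
\label{LemBern}
Let $t\ge1$, and let $\bar U$ be the mean of $n\ge2$ i.i.d.\ copies of $U$,
where $\E\|U\|^2\le v^2$. Each of the following bounds holds with probability
at least $1-2e^{-t}$.
\begin{enumerate}
\item[(a)] If $U$ takes values in a separable Hilbert space and $\|U\|\le u$,
then $\|\bar U-\E U\|\lesssim v\sqrt{t/n}+u\min\{1,t/n\}$. With $v=u$, this is
at most a constant times $u\sqrt{t/n}$.
\item[(b)] If $U$ is real and $\E e^{\lambda U}\le e^{\lambda^2u^2/2}$ for all
$\lambda$, then $|\bar U|\lesssim v\sqrt{t/n}+u\sqrt{\log n}\;t/n$.
\end{enumerate}
\end{lemma}

\subsubsection{Main argument}

Split the error as
\[
\Lhat(\muhat_s)-\tau^*=\big\{\Lhat(\mu^*)-\tau^*\big\}+\Lhat(\muhat_s-\mu^*).
\]
Apply Lemma~\ref{LemBern}(a) to the scalar $L_X(\mu^*)-\tau^*$, which is
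bounded by $2\kappa R$, and to the functional $L_X$, which satisfies
$\|L_X\|_s\le b$. This gives
\[
|\Lhat(\mu^*)-\tau^*|\lesssim V_{\xi^*}\sqrt{t/n}+\kappa R\,t/n
\qquad\text{and}\qquad
\|\Lhat\|_s\lesssim\|L_{\xi^*}\|_s+b\sqrt{t/n}.
\]
The folds are independent, so Lemma~\ref{LemKey} applies conditionally to
$L=\Lhat$. If
\begin{equation}
\label{EqSampleClean}
n\ge c\,\beta^2d\,t\log n,
\end{equation}
then the second term in that lemma is at most the first. Thus, with
probability at least $1-11e^{-t}$,
\begin{equation}
\label{EqPlugin}
|\Lhat(\muhat_s)-\tau^*|\lesssim\big\{V_{\xi^*}+\|L_{\xi^*}\|_s\big\}
\sqrt{\frac tn}+(\kappa R+b)\,\frac tn .
\end{equation}

Now take $s\equiv\sbar$ and $t=\log(11/\delta)\lesssim\log(1/\delta)$, and
recall that $\|L_{\xi^*}\|_{\sbar}=\bar V_n$. If $D>\frac12$, then
$(nR\kappa/\sbar)^2\ge nD\ge1$. So~\eqref{EqSample}
implies~\eqref{EqSampleClean}, and~\eqref{EqPlugin} gives the theorem. If
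$D\le\frac12$, then Lemma~\ref{LemKey} applies for every $n$. Since
$\|\Lhat\|_s\le b$, its second term adds at most a constant times
$\gamma D\sqrt{\log n}\;t/n$ to~\eqref{EqPlugin}, and $\mathcal{H}_n(\delta)$
absorbs this. \qed

\subsubsection{Proof of Lemma~\ref{LemKey}}
\label{SecProofKey}

Here and in Section~\ref{SecProofCover}, all inner products, norms and
adjoints are those of $(\HH,\|\cdot\|_s)$. Write $L=\ip{g}{\cdot}$, and
normalize so that $\|g\|=1$. Define $k_i\in\HH$ and $\varepsilon_i$ by
\[
\ip{k_i}{f}=f(Z_i)/s(Z_i),\qquad \varepsilon_i=W_i/s(Z_i).
\]
Then $\|k_i\|^2\le d$. Given $Z_i$, the variable $\varepsilon_i$ is
$\beta$-sub-Gaussian with variance at most $2$. Let
\[
\Sigma=\E[k_1\otimes k_1],\qquad
\Sighat=\frac1n\sum_{i=1}^nk_i\otimes k_i,\qquad
B=I-\Sigma,\qquad M=\Sighat+B .
\]
The definition of the norm says that $\ip{f}{Bf}=\|f\|_\HH^2/(R^2n)$. Hence
$B$ and $\Sigma$ both lie between $0$ and $I$, and $B$ and $M$ are invertible.
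Since $\|\mu^*\|_\HH\le R$, we also have
\begin{equation}
\label{EqBias}
|\ip{f}{B\mu^*}|\le\sqrt{\ip{f}{Bf}/n}\qquad\text{for all }f\in\HH .
\end{equation}
The only spectral information that we need about $M$ is the following, which
is proved in Section~\ref{SecProofCover}.

\begin{lemma}
\label{LemCover}
Under the conditions of Lemma~\ref{LemKey}, we have
$\opn{M^{-1}}\lesssim\log n$ with probability at least $1-e^{-t}$.
\end{lemma}

The normal equation for~\eqref{EqRidge} is $M(\muhat_s-\mu^*)=\zeta$, where
$\zeta=\frac1n\sum_i\varepsilon_ik_i-B\mu^*$. Consequently,
\[
L(\muhat_s-\mu^*)=\ip{M^{-1}g}{\zeta}=\ip{g}{\zeta}+\ip{h}{\zeta},
\qquad\text{where } h=M^{-1}r \text{ and } r=g-Mg=(\Sigma-\Sighat)g .
\]

\paragraph{The leading term:}
The variables $\varepsilon_i\ip{g}{k_i}$ are i.i.d.\ and
$\beta\sqrt d$-sub-Gaussian, with variance at most $2\ip{g}{\Sigma g}\le2$. By
Lemma~\ref{LemBern}(b) and~\eqref{EqBias}, with probability at least
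$1-2e^{-t}$,
\[
|\ip{g}{\zeta}|\lesssim\sqrt{t/n}+\beta\sqrt{d\log n}\;t/n .
\]

\paragraph{The remainder:}
Condition on $Z_1,\dots,Z_n$, which determine $h$. Then
$\frac1n\sum_i\varepsilon_i\ip{h}{k_i}$ is sub-Gaussian with variance proxy
$\beta^2\ip{h}{\Sighat h}/n$. Both $\Sighat$ and $B$ are at most $M$. So the
sub-Gaussian tail bound and~\eqref{EqBias} give, with probability at least
$1-2e^{-t}$,
\[
|\ip{h}{\zeta}|\le(\beta\sqrt{2t}+1)\sqrt{\ip{h}{Mh}/n}
\lesssim\beta\sqrt{t/n}\;\opn{M^{-1}}^{1/2}\,\|r\| .
\]
The vector $-r$ is the centered mean of the vectors $\ip{g}{k_i}k_i$. These
have norm at most $d$ and second moment at most $d$. By
Lemma~\ref{LemBern}(a), with probability at least $1-2e^{-t}$,
\[
\|r\|\lesssim\sqrt{dt/n}+d\min\{1,t/n\}\lesssim\sqrt{dt/n},
\]
where the last step holds because $d\le1$ or $dt\le n$. With
Lemma~\ref{LemCover}, we obtain
$|\ip{h}{\zeta}|\lesssim\beta\sqrt{d\log n}\;t/n$. The failure probabilities
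sum to $7e^{-t}$. \qed

\subsubsection{Proof of Lemma~\ref{LemCover}}
\label{SecProofCover}

Note that $\trace\Sigma\le d$. If $d\le\frac12$, then
$M\succeq I-\Sigma\succeq I/2$, and we are done. Otherwise, set
\[
T_i=\frac{B+k_i\otimes k_i}{3d},\qquad\text{so that}\qquad
0\preceq T_i\preceq I,\qquad \E T_i=\frac I{3d},\qquad
M=\frac{3d}n\sum_{i=1}^nT_i .
\]
For $0\preceq T\preceq I$ and any vectors $f,w$, expanding the square and
using $T^2\preceq T$ gives
\begin{equation}
\label{EqEnergy}
\|f-(I-T)w\|^2\le\|f-w\|^2+\ip{f}{Tf}-\ip{f-w}{T(f-w)}.
\end{equation}
Consider a block of $m=\lceil3d\log(64d)\rceil$ observations, and let
\[
P=(I-T_m)\cdots(I-T_1),\qquad Q=T_1+\dots+T_m .
\]

\paragraph{The product is small:}
Taking $f=0$ in~\eqref{EqEnergy} shows that
$\E\|(I-T_i)w\|^2\le(1-\frac1{3d})\|w\|^2$ for each fixed $w$. By
independence, $\E\|Pw\|^2\le\|w\|^2/(64d)$. Summing over an orthonormal basis
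$(w_j)$,
\[
\E\opn{P\Sigma}^2\le\sum_j\E\|P\Sigma w_j\|^2
\le\frac{\trace(\Sigma^2)}{64d}\le\frac1{64}.
\]
Call the block \emph{good} if $\opn{P\Sigma}\le\frac12$. By Markov's
inequality, this has probability at least $15/16$.

\paragraph{A small product forces a large sum:}
Start from $w=f$ and apply~\eqref{EqEnergy} with $T=T_m,\dots,T_1$ in turn,
discarding its last term. This gives $\|f-P^*f\|^2\le\ip{f}{Qf}$. Since
$m\ge3d$, we also have $\|Bf\|^2\le\ip{f}{Bf}\le\ip{f}{Qf}$. On a good block,
every $f$ therefore satisfies
\[
\|f\|=\|Bf+\Sigma(f-P^*f)+(P\Sigma)^*f\|\le2\sqrt{\ip{f}{Qf}}+\tfrac12\|f\| .
\]
In other words, $Q\succeq I/16$.

\paragraph{Most blocks are good:}
Since $\frac12<d\le n$, we have $m\le42\,d\log n$. The sample thus contains
$N=\lfloor n/m\rfloor\ge n/(2m)\ge2t$ disjoint blocks. The probability that at
least half of them fail to be good is at most
$2^N16^{-N/2}=2^{-N}\le e^{-t}$. Outside this event, the positivity of the
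$T_i$ gives
\[
M\succeq\frac{3d}n\cdot\frac N2\cdot\frac I{16}\succeq\frac{3d}{64m}\,I
\succeq\frac I{896\log n},
\]
as required. \qed

\subsection{Proof of Theorem~\ref{ThmHetero}}
\label{SecProofHetero}

We follow the stages of the estimator, as in~\cite{MDWB}. Both regressions are
covered by Lemma~\ref{LemKey}.

\paragraph{Stage I:}
Put $\Delta=\widetilde\mu-\mu^*$. Apply Lemma~\ref{LemKey} with
$s\equiv\sbar$ and $t=\log(28n/\delta)$ to evaluation at each point $Z_i$ of
the second fold. These functionals have norm at most $\sbar\sqrt D$,
and~\eqref{EqSampleA} implies~\eqref{EqSampleClean}. By~\eqref{EqSampleB} and
a union bound, $\max_i\Delta^2(Z_i)\le\eta$ with probability at least
$1-\delta/4$.

\paragraph{Stage II:}
Condition on the first fold, and let
$\Delta'=\Delta\,\mathbf{1}\{\Delta^2\le\eta\}$. On the event above, the
responses passed to $\mathcal{A}$ coincide with $S_i=(W_i-\Delta'(Z_i))^2$.
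These satisfy the conditions of Definition~\ref{DefRobust}. Indeed,
$\E[S_i\mid Z_i]=\sigma^2(Z_i)+\Delta'(Z_i)^2$. Moreover,
$S_i/(\gamma^2+\eta)\le W_i^2/\gamma^2+1$ by the Cauchy--Schwarz inequality.
With $G$ an independent standard normal variable, it follows that
\[
\E\big[e^{S_i/(4\gamma^2+4\eta)}\mid Z_i\big]
\le e^{1/4}\,\E\big[e^{GW_i/(\sqrt2\gamma)}\mid Z_i\big]
\le e^{1/4}\,\E e^{G^2/4}=e^{1/4}\sqrt2<2 .
\]
Take a union bound over the $n$ points of the third fold. With overall
probability at least $1-3\delta/4$, we have
$|\sighat^2-\sigma^2|\le\slow^2/2$ at all of them.

\paragraph{Stages III and IV:}
Condition on the first two folds. Define $s^2=\sighat^2$ wherever
$|\sighat^2-\sigma^2|\le\slow^2/2$, and $s^2=\sigma^2$ elsewhere. Then $s$ is a
fixed function with $\sigma^2/2\le s^2\le2\sigma^2$, and
$\muhat_{\sighat}=\muhat_s$ on the event from Stage~II. Since
$2\|f\|_s^2\ge\|f\|_\sigma^2\ge\|f\|_{\sbar}^2$, the set-up of
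Section~\ref{SecAux} holds with
\[
\smin=\slow/\sqrt2,\qquad b=\sbar\sqrt{2D},\qquad
\beta^2d=8\gamma^2\sbar^2D/\slow^4 .
\]
By~\eqref{EqDual}, we also have
$\|L_\nu\|_s\le2\sqrt2\,V_{\sigma,n}(\nu;\Ball)$. For $t=\log(44/\delta)$,
condition~\eqref{EqSampleA} implies~\eqref{EqSampleClean}. The first claim now
follows from~\eqref{EqPlugin}, and the second from Lemma~\ref{LemKey} with
$L=L_{x_0}$. In each case the additional failure probability is at most
$\delta/4$. \qed

\section{Discussion}

The instance-optimal variance of the kernel plug-in estimator comes from an
i.i.d.\ average, whose weights are given by the Riesz representer of the target
in the penalized norm. This representer exists whether or not the importance
ratio does. The inverse empirical covariance affects only a remainder, which is
why an elementary and lossy bound on it is enough.

Two questions are left open. We have not determined the weakest dependence on
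$\sbar/\slow$ under which Theorem~\ref{ThmHetero} holds. Also, our argument
relies on the linearity of the normal equation, so it does not address the
question, raised in~\cite{MDWB}, of attaining the lower bound for classes other
than Hilbert balls.

\appendix

\section{Proof of Lemma~\ref{LemBern}}
\label{AppBernstein}

Both parts use the inequality $e^x\le1+x+x^2$ for $x\le1$, and the same
Chernoff step. Suppose that a real variable $F$ satisfies
\begin{equation}
\label{EqMgf}
\E e^{\lambda F}\le\exp(n\lambda^2v^2+e)\qquad\text{for }0<\lambda\le\lambda_0 .
\end{equation}
Then Markov's inequality with $\lambda=\min\{\lambda_0,\sqrt{t/n}/v\}$ gives
$F\lesssim v\sqrt{nt}+t/\lambda_0$ with probability at least $1-e^{-t}$.

\paragraph{Part (a):}
This is Yurinskii's argument~\cite{Yur74}. Let $S=\|\sum_j(U_j-\E U)\|$, so
that $\E S\le v\sqrt n$. Let $S^{(i)}$ be the same norm with the $i$th summand
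omitted, and let $\E_i$ denote expectation given $U_1,\dots,U_i$. Then
$S-\E S$ is the sum of the martingale differences
$(\E_i-\E_{i-1})(S-S^{(i)})$. Because $|S-S^{(i)}|\le\|U_i-\E U\|$, each
difference is bounded by $4u$ and has conditional variance at most $v^2$.
Hence $F=S-\E S$ satisfies~\eqref{EqMgf} with $\lambda_0=1/(4u)$. This proves
the claim for $t\le n$. For $t>n$, use the trivial bound
$\|\bar U-\E U\|\le2u$.

\paragraph{Part (b):}
The hypothesis forces $\E U=0$. With $p=2\log n\ge1$, every real $x$ satisfies
$e^x\le1+x+x^2+e^{1+p(x-1)}$. For $|\lambda|\le\lambda_0=1/(u\sqrt p)$, this
gives
\[
\E e^{\lambda U}\le1+\lambda^2v^2+e^{1-p+p^2\lambda^2u^2/2}
\le1+\lambda^2v^2+e/n .
\]
Hence~\eqref{EqMgf} holds for $F=\pm n\bar U$. \qed

\section{Examples concerning the hypotheses}
\label{AppExamples}

These examples explain the form of our statements, and are not used in the
proofs.

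\paragraph{Condition~\eqref{EqPrinted} does not suffice for
Theorem~\ref{ThmHetero}:}
Take two states $\{0,1\}$ and a single action, with $\omega$ the unit mass. Let
$\K\equiv1$, $\mu^*=0$ and $R=\kappa=\sbar=\gamma=1$, so that $D\le1$. Put
$p=\slow^2=n^{-3/4}$ and $\delta=n^{-2}$, and let $\mathbb{P}(X=0)=p$. Given
$X=1$, the outcome is a uniform random sign. Given $X=0$, it is a uniform
random sign with probability $p$, and zero otherwise.

Let $\mathcal{A}$ return the true variance function. It is then
pointwise-robust with $\eta=n_0=1$. For large $n$,
conditions~\eqref{EqSample},~\eqref{EqSampleB} and~\eqref{EqPrinted} hold, as
does the printed form of~\eqref{EqSampleB}. Since $V_{\xi^*}=0$ and
$V_{\sigma,n}\le\frac12$, the asserted error bound is $O(\sqrt{\log n/n})$.

On the other hand, in terms of the third fold,
\[
\tauhat_n=\frac{\sum_iw_iY_i}{1+\sum_iw_i},\qquad
\text{where } w_i=\frac1{\sigma^2(X_i)} \text{ and } \E w_i\le2 .
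\]
The event $\{X_1=0,\,Y_1=1\}$ has probability $p^2/2$. Independently of it, we
have both $\sum_{i\ge2}w_i\le4n$ and $\sum_{i\ge2}w_iY_i\ge0$ with probability
at least $1/4$, by Markov's inequality and symmetry. Thus
$\tauhat_n-\tau^*\ge n^{-1/4}/6$ with probability at least $n^{-3/2}/8$. For
large $n$ this probability exceeds $\delta$, and the asserted bound fails.

\paragraph{The conventions on $\delta$ and $\sbar$ are needed in
Theorem~\ref{ThmHomo}:}
Keep the same kernel, let every outcome be a uniform random sign, and let $n$
be large and odd. Then $|\tauhat_n-\tau^*|\ge1/(n+1)$ always, while the bound
tends to zero as $\delta\to1$. So $\delta$ must stay away from one. Any fixed
upper limit below one would serve, at the cost of changing $c$.

Next take one state and actions $\{0,1\}$, with $\pi(1)=1/n$ and $\omega$ the
unit mass at $1$. Let $\K(a,a')=aa'$, $Y=A$ and $R=\kappa=1$. If we were
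allowed to choose $\gamma=0$ and $\sbar=1/n$, then~\eqref{EqSample} would be
vacuous, and the bound at $\delta=1/5$ would be $O(1/n)$. But with probability
at least $1/4$ the first fold never contains action $1$, and the error is then
equal to one.

\end{document}
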